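\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\pp}{\mathbin{\square}}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\mainmatter
\title{Polynomial Exponentials and Univalence:\\ A Linear Analysis of Nilpotent Homotopy Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Polynomial Exponentials and Univalence}
\institute{}
\maketitle

\begin{abstract}
We ask which of the two cartesian categories attached to an exponential can carry dependent types, for models of linear logic that are stable, as chain complexes and spectra are. The co-Kleisli category cannot: if it is closed under $\Sigma$- and $\Id$-types, the tensor product degenerates. The co-Eilenberg--Moore category can. For an exponential on a nilpotent class of linear types, indexed over any $\infty$-topos, the coalgebras form an $\infty$-topos, and hence a model of homotopy type theory with univalent universes, if and only if the exponential is polynomial in the sense of Goodwillie calculus. Free exponentials always meet this condition. Conversely, every split nilpotent extension of $\infty$-toposes arises from a unique normalised exponential, namely $\Sigma^\infty\Omega^\infty$, and its types are built from the co-Kleisli category by finitely many $\Sigma$- and $\Id$-types. No assumption on the characteristic is made.
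\end{abstract}

\section{Introduction}
The exponential comonad $!$ of a model of linear logic \cite{girard,benton} determines two cartesian categories:
\begin{itemize}
\item[$\bullet$] the \emph{co-Kleisli category} of cofree coalgebras, where Girard's translation reads $A\to B$ as $!A\multimap B$;
\item[$\bullet$] the \emph{co-Eilenberg--Moore category} of all coalgebras.
\end{itemize}
It is far from clear that either can carry dependent types. V\'ak\'ar \cite{vakar} gave linear dependent type theory a semantics in which dependency is supplied by a separate base category, and ended with a group of questions. Can dependency be placed on the co-Kleisli category, using additive $\Sigma$- and $\Id$-types, or does it belong in the co-Eilenberg--Moore category? How should intensional identity types be modelled? What does $\Sigma^\infty\dashv\Omega^\infty$, the evident comprehension for spectra, have to do with Goodwillie calculus? The stated aim behind these questions is a linear analysis of homotopy type theory.

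The classical evidence is discouraging. Over a field, the slice of the category of cocommutative coalgebras over $C$ is cartesian closed only if $C$ is cosemisimple (see \cite{haim}), so these coalgebras do not model $\Pi$-types. Later work has produced a groupoid model with linear univalence \cite{lundfall}, realizability models \cite{speight}, a modal type theory for parametrised spectra \cite{rfl}, and model categories of local systems \cite{sati}. It does not determine when the coalgebras of an exponential support dependent types.

In homotopy theory, related structures have appeared without the logic. Families of objects of a presentable stable $\infty$-category form an $\infty$-topos; this was found for spectra by Biedermann and Rezk, conjectured in general by Joyal and proved by Hoyois \cite{hoyois}. Anel, Biedermann, Finster and Joyal \cite{abfj3} define infinitesimal neighbourhoods of any order for $\infty$-toposes and show that the layers of the resulting towers are stable. Arone and Ching \cite{aroneching} and Heuts \cite{heuts} describe Goodwillie towers of functors and of categories by coalgebraic data. Recently, Blans and Heuts \cite{blans} proved that weakly contractible colimits of spectral Lie algebras are universal.

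This paper answers the questions above for stable models, with a nilpotence hypothesis in the positive results.
\begin{itemize}
\item[$\bullet$] The co-Kleisli category of a non-zero stable model is never closed under both $\Sigma$- and $\Id$-types (Theorem~\ref{thm:kleisli} and Corollary~\ref{cor:kleisli}).
\item[$\bullet$] The co-Eilenberg--Moore category of an exponential on nilpotent linear types is an $\infty$-topos \emph{if and only if the exponential is polynomial} (Theorem~\ref{thm:main}).
\item[$\bullet$] This construction classifies the split nilpotent extensions of any $\infty$-topos, and Girard's translation survives in them up to a finite tower of identity types (Theorems~\ref{thm:analysis} and~\ref{thm:class}).
\end{itemize}
The theorem of Hoyois on stable categories corresponds to the first-order case, where the tensor product is zero and $!A=I\oplus A$. Beyond first order, the tensor product and the exponential both enter, and they are exactly the data needed. Our main tool is the cobar construction of Eilenberg and Moore \cite{em}. The idea of making it converge by nilpotence of the tensor product is taken from Francis and Gaitsgory \cite{fg}.

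Section~\ref{sec:set} fixes the setting and Section~\ref{sec:sem} proves these results. Section~\ref{sec:mod} gives models, and shows in particular that connected graded commutative comonoids in any stable model form an $\infty$-topos.

\section{Setting}\label{sec:set}
From now on, \emph{category} means $\infty$-category and \emph{topos} means Grothendieck $\infty$-topos \cite{htt,ha}. We write $\Sigma$ and $\Omega$ for suspension and loops, $|X_\bullet|$ for geometric realisation, $\Tot$ for totalisation, and $\pp$ for the pushout product of maps. A cosimplicial object is \emph{coskeletal} if it is right Kan extended from some $\Delta_{\leq m}$; its totalisation is then a finite limit. A functor between stable categories is \emph{polynomial} if it is $m$-excisive for some $m$ \cite{goodwillie}. We rely on the following results.
\begin{description}
\item[(R1)] A presentable category is a topos iff colimits are universal, coproducts are disjoint and groupoid objects are effective \cite[6.1.0.6]{htt}. Every topos is presented by a model category that interprets Martin-L\"of type theory with $\Sigma$-, $\Pi$- and $\Id$-types and a strict univalent universe for each sufficiently large inaccessible cardinal \cite{shulman}.
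\item[(R2)] A left adjoint between presentable categories is comonadic iff it is conservative and preserves the totalisation of each cosimplicial object whose image is split \cite[4.7.3.5]{ha}.
\item[(R3)] A functor between idempotent-complete stable categories is $m$-excisive iff its $(m+1)$-st cross effect vanishes and it preserves realisations of skeletal simplicial objects. It then preserves skeletal objects \cite[2.10, 2.15]{bgmn}. Excision is self-dual for stable categories, so polynomial functors also preserve coskeletal objects and their totalisations.
\item[(R4)] If $e$ is a pointed connected object of a topos and the join $\Omega e*\Omega e$ is contractible, then $e\to\Omega\Sigma e$ is invertible. This is a case of the generalised Blakers--Massey theorem \cite{abfjbm}.
\end{description}

\subsubsection*{Exponentials}
Let $\cW$ be a presentable stable category with a symmetric monoidal structure $(\otimes,I)$ that preserves colimits in each variable. A \emph{part} of $\cW$ is a presentable stable full subcategory $\cV$ closed under colimits and $\otimes$. It has \emph{class $\leq n$} if the tensor product of any $n+1$ of its objects is zero, and is \emph{nilpotent} if this holds for some $n$. The basic example consists of the objects of positive weight among objects graded by $0,\dots,n$.

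\begin{definition}
An \emph{LNL adjunction} on $\cV$ is a pointed presentable category $\cC$ with a symmetric monoidal functor $L_+:(\cC,\times)\to(\cW,\otimes)$ such that, in the canonical splitting $L_+c=I\oplus Lc$, the functor $L$ lands in $\cV$ and has a right adjoint $M:\cV\to\cC$. We put $K=LM$ and $!A=I\oplus KA$. Objects of the form $MA$ are \emph{cofree}.
\end{definition}
This is a pointed form of Benton's linear/non-linear adjunctions \cite{benton}; see \cite{harington} for $\infty$-categories. It gives the Seely isomorphisms $!0\simeq I$ and $!(A\oplus B)\simeq{!A}\otimes{!B}$.

Let $\cB$ be a topos. An \emph{indexed category} $\mathcal{E}$ is a limit-preserving functor from $\cB^{op}$ to categories, with presentable values, such that each substitution functor $f^*$ preserves colimits and has a left adjoint $f_!$ satisfying the Beck--Chevalley condition. Its total category $\int\mathcal{E}$, with objects $(U,e)$, is presentable \cite[Theorem 1.3]{ghn}. The projection $p:\int\mathcal{E}\to\cB$ preserves limits and colimits. The colimit of a diagram $(U_i,e_i)$ is $(U,\colim_i u_{i!}e_i)$, where $u_i:U_i\to U$ is the colimit cocone in $\cB$.

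A \emph{stable linear model} over $\cB$ is an indexed symmetric monoidal category $\cW$ with fibres as above that satisfies Frobenius reciprocity, $f_!(A\otimes f^*B)\simeq f_!A\otimes B$. This is the stable $\infty$-categorical form of the models in \cite{vakar}. Examples are $U\mapsto\mathrm{Fun}(U,\cW_0)$ over spaces, and $U\mapsto\Sp(\cB_{/U})$ over any $\cB$. A part of $\cW$ is an indexed full subcategory $\cV$, closed under the functors $f_!$, that is a part in each fibre.

\begin{definition}
An \emph{exponential} on $\cV$ is an indexed category $\cC$ with an indexed symmetric monoidal functor $L_+:\cC\to\cW$ that is fibrewise an LNL adjunction on $\cV$, such that $L$ commutes with the functors $f_!$ and each $L:\cC(U)\to\cV(U)$ is comonadic. Its \emph{co-Eilenberg--Moore category} is $\int\cC$. The exponential is
\begin{enumerate}
\item \emph{polynomial} if each $K:\cV(U)\to\cV(U)$ is polynomial;
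\item \emph{normalised} if dereliction induces $\colim_m\Sigma^{-m}K\Sigma^mA\simeq A$, that is, if the linearisation of $K$ is the identity.
\end{enumerate}
\end{definition}

\begin{remark}
The functor $M$ commutes with substitution because $L$ commutes with $f_!$. So $K$ is an indexed comonad, and $\int\cC$ is the category of coalgebras of the induced comonad on $\int\cV$. The latter is symmetric monoidal closed under $(U,A)\circledast(U',A')=(U\times U',A\oplus A'\oplus A\otimes A')$, with substitutions omitted. Thus $\int\cC\to\int\cV$ is a linear/non-linear adjunction in the usual sense, and Girard's formula computes function types between cofree objects.
\end{remark}

\begin{remark}
The base cannot be dispensed with: no non-trivial topos has a conservative colimit-preserving functor to a stable category. Such a functor would invert $\underline{T}\to1$, for $\underline{T}$ the constant object on a non-contractible acyclic space $T$. Then $\underline{\Omega T}\simeq1$, hence $1\sqcup1\simeq1$ by passing to a retract, and the topos is trivial.
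\end{remark}

\subsubsection*{Nilpotent Extensions}
An \emph{extension} of $\cB$ is a topos $\cX$ with an accessible left exact localisation $p:\cX\to\cB$. We write $s$ for its right adjoint. Following \cite{abfj3}, the extension has \emph{class $\leq n$} if the pushout product of any $n+1$ maps inverted by $p$ is invertible. This property passes to slices. The extension is \emph{split} if the inverse of the counit $ps\to\mathrm{id}$ is the unit of an adjunction $s\dashv p$, as for the modality $\natural$ of \cite{rfl}.

If $\cC$ has pointed fibres and $\int\cC$ is a topos, then it is a split extension, with $sU=(U,0)$. Every split extension has this form. Indeed, let $\cC(U)$ be the fibre of $p$ over $U$, in which $sU$ is a zero object. Let $f^*$ and $f_!$ be pullback and pushout along $sf$. The axioms of an indexed category then follow from descent in $\cX$.

\subsubsection*{Some Basic Results}
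Say that an object is \emph{built from} a class of objects if it lies in the smallest stable full subcategory that contains the class and is closed under colimits. Let $\cV^j$ consist of the objects built from $j$-fold tensor products of objects of $\cV$. Then $\cV^i\otimes\cV^j\subseteq\cV^{i+j}$, and $\cV^{n+1}=0$ if $\cV$ has class $\leq n$.

\begin{lemma}[Nakayama]\label{lem:nak}
If $\cV$ is nilpotent and $Q\in\cV$ is built from the objects $Q\otimes A$ with $A\in\cV$, then $Q=0$.
\end{lemma}
\begin{proof}
If $Q\in\cV^j$, the hypothesis gives $Q\in\cV^{j+1}$.\qed
\end{proof}

\begin{lemma}\label{lem:class}
For an exponential on a part of class $\leq n$, the pushout product of any $n+1$ maps of $\int\cC$ inverted by $p$ is invertible.
\end{lemma}
\begin{proof}
Let $U$ be the product of the bases of the maps. Their pushout product is the pushout product in $\cC(U)$ of their substitutions $f_0,\dots,f_n$. The functor $L_+$ preserves products and weakly contractible colimits. So it sends $f_0\pp\cdots\pp f_n$ to a map whose cofibre is the tensor product of the cofibres of the $Lf_i$, which is zero. Finally, $L$ is conservative.\qed
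\end{proof}

Call a pointed presentable category \emph{formal} if $\Omega$ is conservative and pullbacks commute with geometric realisations.

\begin{lemma}[Formal Categories]\label{lem:formal}
In a formal category:
\begin{enumerate}
\item a map with zero fibre is invertible;
\item if $\check{C}_\bullet$ is the \v{C}ech nerve of $0\to Z$, then $|X\times_Z\check{C}_\bullet|\simeq X$ for all $X\to Z$;
\item for each group object $H_\bullet$, the canonical map $H_1\to\Omega|H_\bullet|$ is invertible.
\end{enumerate}
\end{lemma}
\begin{proof}
A map with zero fibre is inverted by $\Omega$, which gives (1). The fibre of $|\check{C}_\bullet|\to Z$ is $|0\times_Z\check{C}_\bullet|$. This is zero, because it realises the \v{C}ech nerve of a map to $0$, which has a section. So $|\check{C}_\bullet|\simeq Z$, and (2) follows by pulling back. For (3), realise the d\'ecalage $H_{\bullet+1}\to H_\bullet$. Its fibre is constant at $H_1$, and its source has realisation $H_0=0$.\qed
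\end{proof}

\section{Categorical Semantics}\label{sec:sem}

\subsubsection*{The Co-Kleisli Category}
If the cofree objects were closed under $\Sigma$- and $\Id$-types, they would be closed under fibres, since the fibre of $k:X\to Z$ is $\Sigma_{x:X}\Id_Z(kx,0)$. The obstruction is the type of solutions of $x\otimes y=0$, an analogue of the Heisenberg nilmanifold. No nilpotence is needed here.

\begin{theorem}[No Girard Translation]\label{thm:kleisli}
If the cofree objects of an LNL adjunction are closed under fibres, then $Lc\otimes Ld=0$ for all $c,d\in\cC$.
\end{theorem}
\begin{proof}
Put $P=\Sigma c$, $Q=\Sigma d$, $A=LP$ and $B=LQ$. Let $H$ be the fibre of the map $\mu:MA\times MB\to M(A\otimes B)$ adjoint to the tensor product of the two derelictions. Given $f:T\to MA$ and $g:T\to MB$, regard their transposes $f^\flat,g^\flat$ as maps out of $L_+T$ that vanish on $I$. The transpose of $\mu(f,g)$ is then $(f^\flat\otimes g^\flat)\circ\delta$, where $\delta$ is $L_+$ of the diagonal of $T$.

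In particular, $\mu(f,0)$ and $\mu(0,g)$ are null. So the maps $(\eta_P,0)$ and $(0,\eta_Q)$, given by the unit $\eta$ of the adjunction, lift to $u:P\to H$ and $v:Q\to H$. If $H$ is cofree, it is a group object, and multiplying gives a map $P\times Q\to H$ that restricts to $u$ and $v$. Let $(f,g)$ be its projection to $MA\times MB$. Then $\mu(f,g)$ is null. Moreover, on
\[L_+(P\times Q)=I\oplus A\oplus B\oplus(A\otimes B),\]
the map $f^\flat$ is the identity on $A$ and zero on $B$, while $g^\flat$ is zero on $A$ and the identity on $B$.

The diagonal of a suspension factors through the wedge. Hence the comultiplications of $L_+P$ and $L_+Q$ are given on $A$ and $B$ by $x\mapsto x\otimes1+1\otimes x$. So on the summand $A\otimes B$ the map $\delta$ is
\[xy\;\longmapsto\;xy\otimes1+x\otimes y+y\otimes x+1\otimes xy,\]
where the third term denotes the symmetry. Only the second term survives $f^\flat\otimes g^\flat$, and it gives the identity of $A\otimes B$. Thus $\Sigma^2(Lc\otimes Ld)=A\otimes B=0$.\qed
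\end{proof}

\begin{corollary}\label{cor:kleisli}
Let $(\cX,\times)\to(\cW,\otimes)$ be a symmetric monoidal left adjoint with right adjoint $M$, where $\cX$ is presentable and $\cW$ is stable and non-zero. Then the objects $MA$ are not closed under pullbacks in $\cX$.
\end{corollary}
\begin{proof}
Pointed objects of $\cX$ give an LNL adjunction on $\cV=\cW$. An unpointed equivalence $H\simeq MA$ can be made pointed by a translation of the group $MA$. So closure under pullbacks would let us apply the theorem to $c=d=1\sqcup1$, giving $I=0$.\qed
\end{proof}

\subsubsection*{The Eilenberg--Moore Formula}
Fix an LNL adjunction on a part of class $\leq n$. The pullback of $X\to Z\leftarrow Y$ in $\cC$ is the totalisation of the cobar construction $X\times Z^\bullet\times Y$. Put $T^\bullet=L_+(X\times Z^\bullet\times Y)$. Its codegeneracies come from the counit $L_+Z\to I$, so the $q$-th layer of its tower of partial totalisations is
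\begin{equation}\label{eq:layer}
\Sigma^{-q}\,L_+X\otimes(LZ)^{\otimes q}\otimes L_+Y.
\end{equation}
This vanishes for $q>n$, so $T^\bullet$ is $n$-coskeletal. We say that \emph{the Eilenberg--Moore formula holds} if
\[L_+(X\times_ZY)\longrightarrow\Tot T^\bullet\]
is always invertible. In that case, taking $Y=0$ in (\ref{eq:layer}) shows the following.
\begin{description}
\item[($*$)] For $k:X\to Z$, the cofibre of the canonical map $L(\fib k)\to\fib(Lk)$ is built from the objects $LX\otimes(LZ)^{\otimes q}$ with $q\geq1$ and $(LZ)^{\otimes q}$ with $q\geq2$.
\end{description}

\begin{lemma}\label{lem:create}
Let $L:\cD\to\cV$ be a comonadic functor from a presentable category, with right adjoint $M$, such that $K=LM$ is polynomial. Then $L$ preserves the totalisation of any $D^\bullet$ for which $LD^\bullet$ is coskeletal.
\end{lemma}
\begin{proof}
By (R3), each $K^jLD^\bullet$ is coskeletal and $K$ preserves its totalisation. Let $R^j=MK^jL$ be the canonical cosimplicial resolution of the identity, and put $E^j=\lim_qR^jD^q$. Then $\Tot D^\bullet\simeq\Tot E^\bullet$, and
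\[LE^j\simeq K\lim\nolimits_qK^jLD^q\simeq\lim\nolimits_qLR^jD^q.\]
The cosimplicial functor $LR^\bullet$ is split with limit $L$. So $LE^\bullet$ is split with limit $\Tot LD^\bullet$, and (R2) finishes the proof.\qed
\end{proof}

\begin{lemma}[Criteria for the Formula]\label{lem:em}
\begin{enumerate}
\item If $L$ is comonadic and $K$ is polynomial, the formula holds.
\item If $\cC$ is formal, the formula holds.
\item If $L$ is conservative and the formula holds, then $\cC$ is formal.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Apply Lemma~\ref{lem:create} to the cobar construction.

(2) Fix $Y\to Z$. For $X$ over $Z$, let $E(X)\in\cV$ be the cofibre of the comparison map. The functor $E$ preserves realisations, because $\cC$ is formal and $\Tot T^\bullet$ is a finite limit. If $P$ is regarded as an object over $Z$ through $P\to0\to Z$, then $E(P)\simeq L_+P\otimes E(0)$, naturally in $P$. By Lemma~\ref{lem:formal}(2), every $X$ is a realisation of objects of this kind. So it suffices to show $E(0)=0$.

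We have $E(Z)=0$, since the cobar construction then splits. The degeneracies give a map from the constant simplicial object $0$ to $\check{C}_\bullet$. Applying $E$ gives maps with cofibres $L\check{C}_q\otimes E(0)$, and their realisation is $E(0)\to E(Z)=0$. So $E(0)=0$ by Lemma~\ref{lem:nak}.

(3) The formula expresses $L_+(X\times_ZY)$ as a finite limit of tensor products. These commute with realisations, and $L$ is conservative and preserves colimits. So pullbacks commute with realisations.

Suppose $\Omega f$ is invertible, where $f:Z\to Z'$, and let $Q$ be the cofibre of $Lf$. By (\ref{eq:layer}), $L\Omega Z$ has a natural finite filtration with layers $\Sigma^{-q}(LZ)^{\otimes q}$ for $q\geq1$. Hence $Q$ is built from the cofibres of $(Lf)^{\otimes q}$ with $q\geq2$. These are finite extensions of objects $Q\otimes A$ with $A\in\cV$. So $Q=0$, and $f$ is invertible.\qed
\end{proof}

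\subsubsection*{The Co-Eilenberg--Moore Category}
We now show that the formula produces all the intuitionistic type formers.

\begin{theorem}[Coalgebras Model Univalence]\label{thm:topos}
If an exponential on a nilpotent part satisfies the Eilenberg--Moore formula in each fibre, then $\cX=\int\cC$ is a topos.
\end{theorem}
\begin{proof}
We verify the axioms in (R1). Each $\cC(U)$ is formal by Lemma~\ref{lem:em}(3), and its inclusion in $\cX$ preserves pullbacks and realisations. The functor $s$ preserves limits and colimits. Coproducts are disjoint because they are so in $\cB$ and $\cC(\emptyset)$ is trivial.

\emph{Colimits are universal.} Any map of $\cX$ is a map in a fibre followed by a cartesian map. Pullback along a cartesian map preserves colimits, by universality in $\cB$, the Beck--Chevalley condition and cocontinuity of $f^*$. It remains to treat $Z'=(U,c')\to Z=(U,c)$ in $\cC(U)$. Define
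\[\lambda:\cX_{/sU}\to\cW(U),\qquad\lambda(u:U'\to U,\;d)=u_!L_+d=u_!I\oplus u_!Ld.\]
The first summand preserves colimits since $\cW$ takes colimits of $\cB$ to limits. The second does so since $L$ commutes with colimits and with the functors $f_!$.

Let $Y=(u,d)$ be an object over $Z$. Apply the formula in $\cC(U')$, push forward along $u$, and use Frobenius reciprocity. This gives, naturally in $Y$,
\[\lambda(Y\times_ZZ')\simeq\Tot\big(\lambda Y\otimes(L_+c)^{\otimes\bullet}\otimes L_+c'\big).\]
The cosimplicial object is $n$-coskeletal, where $n$ bounds the class. So the right side preserves colimits in $Y$. If $Z=\colim Y_i$, the map $\colim(Y_i\times_ZZ')\to Z'$ therefore lies in $\cC(U)$ and is inverted by $L_+$. Hence it is invertible.

\emph{Covers.} Call a map a \emph{cover} if its target is the realisation of its \v{C}ech nerve. By universality, covers are stable under pullback, and pullback along a cover reflects equivalences. So a map is a cover as soon as its pullback along some cover is one. A map with a section is a cover.

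We claim that $Y\to Z$ is a cover whenever $pY\to pZ$ is an effective epimorphism. The map $spZ\to Z$ is a cover by Lemma~\ref{lem:formal}(2), and $spY\to spZ$ is one because $s$ preserves limits and colimits. After pullback along these two maps, $Y\to Z$ has a section. This proves the claim.

\emph{Groupoids are effective.} Let $G_\bullet$ be a groupoid object with realisation $Z$, and let $\hat G_\bullet$ be the \v{C}ech nerve of $G_0\to Z$. We must show that $G_1\to\hat G_1$ is invertible. This can be checked after pullback along the cover $Z\times_{spZ}spG_0\to Z$, so we may assume that $pG_0\to pZ$ has a section. Replacing $\cB$ by $\cB_{/pZ}$, we may assume that $pZ=1$. We then have a point $x:1=s1\to G_0$, and $pG_\bullet$ is the \v{C}ech nerve of $pG_0\to1$. Put
\[H_q=G_q\times_{G_0^{q+1}}1,\qquad N_{m,q}=G_{m+q+1}\times_{G_0^{q+1}}1,\]
where in both cases the last $q+1$ vertices are fixed at $x$. Since $pH_q=1$, the simplicial object $H_\bullet$ is a group object in $\cC(1)$.

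For fixed $m$, the augmented object $N_{m,\bullet}\to G_m$ is the \v{C}ech nerve of $N_{m,0}\to G_m$. That map is inverted by $p$, so it is a cover. For fixed $q$, the augmented object $N_{\bullet,q}\to H_q$ is split. Hence both maps in $|G|\leftarrow|N|\to|H|$ are invertible.

The same holds for the analogous object $N'$ formed from $H$, and $H\to G$ induces $N'\to N$. The second projections show that $|N'|\simeq|N|$. The first projections then show that the inclusion induces $|H|\simeq Z$. By Lemma~\ref{lem:formal}(3), $H_1\to\Omega_xZ$ is invertible.

Finally, let $P=N_{0,0}$ be the object of arrows ending at $x$. The map $P\times P\to G_0\times G_0$ is a cover. Composition with the two arrows identifies the pullback of $G_1\to\hat G_1$ along it with $P\times P\times(H_1\to\Omega_xZ)$. So $G_1\to\hat G_1$ is invertible.\qed
\end{proof}

\subsubsection*{From Univalent Models to Exponentials}
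The next theorem needs no splitting. As it applies to all slices, it describes the pointed types killed by a nilpotent left exact modality in any context. In particular, it applies to every stage of the completion towers of \cite{abfj3}.

\begin{theorem}[Linear Analysis]\label{thm:analysis}
Let $p:\cX\to\cB$ be an extension of class $\leq n$, and let $\cC$ be the category of pointed objects $c$ of $\cX$ with $pc\simeq1$. Then $\cV=\Sp(\cC)$ is a part of class $\leq n$ of $\cW=\Sp(\cX)$, and $L=\Sigma^\infty\dashv\Omega^\infty=M$ is an LNL adjunction on it. Moreover:
\begin{enumerate}
\item $K$ is $n$-excisive and $L$ is comonadic;
\item each $c\in\cC$ is the last stage of a tower $0=d_1\leftarrow\cdots\leftarrow d_{n+1}\simeq c$ with
\[d_{j+1}=\Sigma_{x:d_j}\Id_{MQ_j}(k_jx,0)\]
for some $Q_j\in\cV^j$ and $k_j:d_j\to MQ_j$.
\end{enumerate}
\end{theorem}
\begin{proof}
The category $\cC$ is presentable and closed under colimits and finite limits of pointed objects. The functor $\Sigma^\infty_+:\cX\to\Sp(\cX)$ is symmetric monoidal \cite[\S4.8.2]{ha}. Since $p$ is left exact, $\Sp(\cC)$ is the kernel of the symmetric monoidal left adjoint $\Sp(\cX)\to\Sp(\cB)$. So it is a part, and its objects are built from the objects $Lc$. The join $c_0*\cdots*c_n\simeq\Sigma^n(c_0\wedge\cdots\wedge c_n)$ is the source of the pushout product of the maps $c_i\to1$, so it is contractible. Hence $Lc_0\otimes\cdots\otimes Lc_n=0$, and $\cV$ has class $\leq n$.

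\emph{Step 1: $\cC$ is formal.} Let $m:c'\to c$ be the image of the base point of $c$. It is a monomorphism inverted by $p$, and it is the pullback of $m^{\pp(n+1)}$ along the diagonal of $c$. So $m$ is invertible. Thus every object of $\cC$ is connected, and $\Omega$ is conservative.

Let $X_\bullet\to Z_\bullet$ be a map of simplicial objects with fibre $P_\bullet$, and let $\check{C}_{k,\bullet}$ be the \v{C}ech nerve of $0\to Z_k$. Each vertex of $[q]$ identifies $X_k\times_{Z_k}\check{C}_{k,q}$ with $P_k\times\check{C}_{k,q}$ over $\check{C}_{k,q}$. Realisations commute with products, so this persists after realising in $k$. We obtain a cartesian map of simplicial objects in $q$, which is $|P_\bullet|\to0$ in degree zero and has colimit $|X_\bullet|\to|Z_\bullet|$. By descent, the latter has fibre $|P_\bullet|$.

So fibres commute with realisations. For a general pullback, the comparison map lies over the connected object $|Z_\bullet|$, and we can test it on fibres. There it reduces to the case of products. By Lemma~\ref{lem:em}(2), the Eilenberg--Moore formula now holds.

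\emph{Step 2: $K$ is $n$-excisive.} Since $\Omega$ preserves realisations in $\cC$, so does $\Omega^\infty$, and hence so does $K$. By the Seely isomorphism, the $(n+1)$-st cross effect of $K$ is $KA_0\otimes\cdots\otimes KA_n=0$. Apply (R3).

\emph{Step 3: $L$ is conservative.} Let $\mathcal{A}$ be the class of $c$ with $Lc=0$. It is closed under $\Sigma$, and under $\Omega$ by (\ref{eq:layer}). We show by descending induction on $j\geq1$ that every smash product $e=c_1\wedge\cdots\wedge c_j$ of objects of $\mathcal{A}$ is zero. We may assume that all joins of $2j$ objects of $\mathcal{A}$ are contractible. This holds by hypothesis if $2j>n$, and otherwise by the case $j+1$.

The map $0\to e$ is a cobase change of $u=(0\to c_1)\pp\cdots\pp(0\to c_j)$. The fibre of $u\pp u$ is the join of the objects $\Omega c_i$, each taken twice, so it is zero. Hence $u\pp u$ is invertible, and so is its cobase change $e\vee e\to e\times e$. The fibre of that map is $\Omega e*\Omega e$, so $e\simeq\Omega\Sigma e$ by (R4). The same applies to every $\Sigma^me$, since $\Sigma^mc_1\in\mathcal{A}$. Therefore $e\simeq MLe=0$.

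The case $j=1$ says that $\mathcal{A}=0$. If $Lf$ is invertible, the formula gives $L(\fib f)\simeq L(\fib\mathrm{id})=0$. So $\fib f=0$, and $f$ is invertible.

\emph{Step 4: if $A\in\cV^j$, then $KA\in\cV^j$ and the cofibre of $KA\to A$ lies in $\cV^{j+1}$.} Every spectrum object satisfies
\begin{equation}\label{eq:norm}
A\simeq\colim_m\Sigma^{-m}K\Sigma^mA,
\end{equation}
as one sees by mapping into another spectrum object. Apply ($*$) to the maps $0\to M\Sigma^{m+1}A$. It shows the following.
\begin{description}
\item[($**$)] The cofibre of $KA\to A$ is built from the $(K\Sigma^mA)^{\otimes q}$ with $m\geq1$, $q\geq2$.
\end{description}
So if $K\Sigma^mA\in\cV^i$ for all $m\geq0$, the cofibres of all the maps $K\Sigma^mA\to\Sigma^mA$ lie in $\cV^{2i}$. Induction on $i\leq j$ gives $K\Sigma^mA\in\cV^j$, and then both claims follow.

\emph{Step 5: comparison with coalgebras.} Let $\cD$ be the category of $K$-coalgebras, which is presentable because $K$ is accessible. Let $\Phi:\cC\to\cD$ be the comparison functor. We first show that it is left exact.

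The functors $M$ and $\Phi M$ preserve products. The canonical resolutions $c\to(ML)^{\bullet+1}c$ and $d\to(ML)^{\bullet+1}d$ become split under $L$, and so does their product, as $L_+$ is monoidal. Thus $\Phi$ takes all three to limit diagrams. Their terms are cofree, so $\Phi(c\times d)\simeq\Phi c\times\Phi d$. Consequently $\Phi X\times_{\Phi Z}\Phi Y\simeq\Tot\Phi(X\times Z^\bullet\times Y)$. By Lemma~\ref{lem:create}, the forgetful functor of $\cD$ preserves this limit. By the Eilenberg--Moore formula, the limit is therefore $\Phi(X\times_ZY)$.

Now let $A$ be a coalgebra. We construct maps $A\to\Phi d_j$ whose underlying cofibres $Q_j$ lie in $\cV^j$, starting from $d_1=0$. Let $k_j:d_j\to MQ_j$ be the transpose of $Ld_j\to Q_j$, and put $d_{j+1}=\fib k_j$. The canonical nullhomotopy of $A\to Ld_j\to Q_j$ transposes to one of $A\to\Phi d_j\to\Phi MQ_j$. By left exactness it gives a map $A\to\Phi d_{j+1}$. By construction, the composite
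\[A\to Ld_{j+1}\to\fib(Ld_j\to KQ_j)\to\fib(Ld_j\to Q_j)\]
is invertible. The second map has cofibre in $\cV^{j+1}$ by ($*$), because $KQ_j\in\cV^j$. So does the third, by Step~4. Hence $Q_{j+1}\in\cV^{j+1}$. In the end $Q_{n+1}=0$, so $A\simeq\Phi d_{n+1}$, and $\Phi$ is essentially surjective.

The map $\Map(c,d)\to\Map(\Phi c,\Phi d)$ is invertible when $d$ is cofree. By left exactness, it is invertible when $d$ is any of the $d_j$. Taking $A=\Phi c$, we get a map $c\to d_{n+1}$ that is inverted by $L$, and so is invertible by Step~3. This proves (2). It also shows that $\Phi$ is fully faithful, which proves (1).\qed
\end{proof}

\subsubsection*{The Correspondence}
We can now put the two directions together.

\begin{theorem}[Polynomial iff Univalent]\label{thm:main}
For an exponential on a part of class $\leq n$ of a stable linear model over $\cB$, the following are equivalent:
\begin{enumerate}
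\item the exponential is polynomial;
\item the Eilenberg--Moore formula holds in every fibre;
\item the co-Eilenberg--Moore category $\int\cC$ is a topos.
\end{enumerate}
In that case $K$ is $n$-excisive, and $\int\cC$ is a split extension of $\cB$ of class $\leq n$. It interprets homotopy type theory with strict univalent universes, in the sense of (R1).
\end{theorem}
\begin{proof}
Lemma~\ref{lem:em}(1) gives (1)$\Rightarrow$(2), and Theorem~\ref{thm:topos} gives (2)$\Rightarrow$(3). Assume (3). By Lemma~\ref{lem:class}, $\cX=\int\cC$ is a split extension of class $\leq n$. Theorem~\ref{thm:analysis}, applied to $\cX_{/sU}$, shows that $K_0=\Sigma^\infty\Omega^\infty$ is $n$-excisive on $\Sp(\cC(U))$. By the universal property of stabilisation, $L\simeq L'\Sigma^\infty$ for a left adjoint $L':\Sp(\cC(U))\to\cV(U)$. If $M'$ is its right adjoint, then $K\simeq L'K_0M'$. As $L'$ and $M'$ are exact, $K$ is $n$-excisive.\qed
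\end{proof}

In the next statement, exponentials are compared through $\cV$ with its tensor product, $\cC$ and $L$. The ambient model $\cW$ serves only to supply a unit.

\begin{theorem}[Classification]\label{thm:class}
For every topos $\cB$ and every $n$, passing to the co-Eilenberg--Moore category is a bijection, up to equivalence, from normalised polynomial exponentials on parts of class $\leq n$ over $\cB$ to split extensions of $\cB$ of class $\leq n$. Its inverse is given by $\Sigma^\infty\dashv\Omega^\infty$.
\end{theorem}
\begin{proof}
Let $\cX=\int\cC$ be a split extension of class $\leq n$. Since $s$ preserves limits and colimits, $U\mapsto\Sp(\cX_{/sU})$ is a stable linear model over $\cB$. The functor $\Sigma^\infty$ commutes with $f_!$, because $\Omega^\infty$ commutes with $f^*$. By Theorem~\ref{thm:analysis} and (\ref{eq:norm}), it is a normalised polynomial exponential on $U\mapsto\Sp(\cC(U))$, with co-Eilenberg--Moore category $\cX$.

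Conversely, start from a polynomial exponential. The functors $\lambda$ in the proof of Theorem~\ref{thm:topos} preserve colimits. By Beck--Chevalley and Frobenius, they are symmetric monoidal and natural in $U$. So they extend to an indexed symmetric monoidal functor $\Sp(\cX_{/sU})\to\cW(U)$ that takes $\Sigma^\infty_+$ to $L_+$. Its restriction to $\Sp(\cC(U))$ is the functor $L'$ above. We must show that $L'$ is an equivalence when the exponential is normalised.

By (\ref{eq:norm}), $\colim_m\Sigma^{-m}K\Sigma^m\simeq L'M'$, compatibly with the counits. So normalisation says that $M'$ is fully faithful, and it remains to see that $L'$ is conservative. Suppose $L'A=0$, and put $A_m=L'K_0\Sigma^mA=L\Omega^\infty\Sigma^mA$. By ($**$), each $A_m$ is built from tensor powers $A_{m'}^{\otimes q}$ with $q\geq2$. So all the $A_m$ lie in $\cV^2$, then in $\cV^4$, and so on, and they vanish. Since $L$ is conservative, $\Omega^\infty\Sigma^mA=0$ for all $m\geq0$. Thus $A=0$.\qed
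\end{proof}

\begin{remark}[Taylor Expansion]
The $k$-th cross effect of $K$ is $KA_1\otimes\cdots\otimes KA_k$. If $K$ is normalised, this linearises to $A_1\otimes\cdots\otimes A_k$, so the Goodwillie layers of $!A$ are the symmetric powers $(A^{\otimes k})_{h\Sigma_k}$. The Taylor expansion of the exponential is thus its Goodwillie tower. The way these layers are glued is data that the tensor product alone does not specify.
\end{remark}

\begin{remark}[Intensionality]
In a formal category, $\Omega$ is conservative, so every truncated object is zero. These models therefore refute uniqueness of identity proofs unless $\cC=0$. The extensional identity types of \cite{vakar} have to be given up for the coalgebras to support dependency.
\end{remark}

\section{Some Models: Commutative Comonoids}\label{sec:mod}
Every nilpotent part carries at least one exponential to which Theorem~\ref{thm:main} applies. Let $\cC(U)$ be the category of commutative comonoids $D$ in $\cW(U)$, equipped with a comonoid map $I\to D$ whose cofibre lies in $\cV(U)$. Let $L_+$ be the forgetful functor. We call this the \emph{free exponential}.

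\begin{theorem}[Free Exponentials]\label{thm:free}
On any nilpotent part of any stable linear model, the free exponential is a polynomial exponential. Its co-Eilenberg--Moore category is a topos.
\end{theorem}
\begin{proof}
Commutative comonoids in $\cW(U)$ form a presentable category, in which colimits are computed on underlying objects and products are tensor products \cite[\S3.1]{ell}. So $\cC(U)$ is pointed and presentable, $L_+$ is symmetric monoidal, and $L$ is a conservative left adjoint. The formation of comonoids preserves limits of symmetric monoidal categories. The functor $f_!$ is oplax monoidal, and $D\mapsto f_!D\sqcup_{f_!I}I$ is left adjoint to substitution on $\cC$. This left adjoint commutes with $L$, so it inherits the Beck--Chevalley condition.

Comonoids are sections of a fibration over the opposite of the category of finite pointed sets, with tensor products as transition functors. Hence the forgetful functor creates every limit that is preserved by all the functors $A\mapsto A^{\otimes k}$: such a limit is a relative limit, and is computed pointwise in sections (the dual of \cite[3.2.2.9]{ha}). This applies to split cosimplicial objects, so $L$ is comonadic by (R2). It also applies to coskeletal ones, by (R3), so the Eilenberg--Moore formula holds. Now use Theorem~\ref{thm:main}.\qed
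\end{proof}

Limits of these models need no longer be nilpotent. Call an $\mathbb{N}$-graded comonoid \emph{connected} if its counit is invertible in weight zero.

\begin{theorem}[Graded Comonoids]
For any stable linear model $\cW_0$ over any topos, the total category of connected graded commutative comonoids in $\cW_0$ is a topos.
\end{theorem}
\begin{proof}
Let $\cW_n$ consist of objects graded by $0,\dots,n$, with the truncated convolution product. Let $\cC_n$ be the free exponential on its objects of positive weight. The category in question is the limit of the toposes $\int\cC_n$. The truncation functors preserve colimits, and they preserve finite limits by the Eilenberg--Moore formula. A limit of toposes along such functors is a topos \cite[6.3.2.3]{htt}.\qed
\end{proof}

For rational chain complexes, the exponential here is the Fock space $!A=\bigoplus_k\mathrm{Sym}^kA$. The theorem applies equally to integral chain complexes and to spectra. For $n=2$, it concerns families of triples $(A_1,A_2,A_2\to(A_1\otimes A_1)^{h\Sigma_2})$, and Theorem~\ref{thm:free} says that these already form a topos.

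Three further cases illustrate the hypotheses.
\begin{itemize}
\item[$\bullet$] If $\cV$ has class $\leq1$, the free exponential has $\cC=\cV$. We recover the toposes of parametrised objects in \cite{hoyois}, where every coalgebra is cofree. By Theorem~\ref{thm:kleisli}, this is the only order at which Girard's translation reaches all types.
\item[$\bullet$] Let $\cV$ consist of families of spectra, with zero tensor product, and let $\cC$ consist of families of connective spectra. This is an exponential with $K=\tau_{\geq0}$. Here $\Omega$ is not conservative, so the exponential is not polynomial and $\int\cC$ is not a topos. Polynomiality is thus a real condition.
\item[$\bullet$] The $n$-excisive functors from finite pointed spaces to spaces form a split extension of the topos of spaces, of class $\leq n$ \cite{abfjgc}. By Theorem~\ref{thm:class}, this topos is the co-Eilenberg--Moore category of $\Sigma^\infty\Omega^\infty$ on families of reduced $n$-excisive functors to spectra. For $n=1$ it is the topos of parametrised spectra.
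\end{itemize}

\section{Conclusions and Future Work}
For stable models, the choice between the two cartesian categories of an exponential is settled in favour of the coalgebras. The co-Kleisli category fails as soon as one asks for the solutions of $x\otimes y=0$. On nilpotent linear types, a single condition from Goodwillie calculus decides whether the coalgebras support all of homotopy type theory. In the other direction, a model of homotopy type theory that is a split nilpotent extension of another is determined by its linear types, their tensor product and their exponential.

Three limitations remain. First, the positive results concern nilpotent parts and limits of them, and we do not characterise the exponentials on an arbitrary stable category whose coalgebras form a topos. Second, Theorem~\ref{thm:analysis} describes a non-split extension only through its pointed objects, one context at a time; a global classification should involve curved coalgebras. Third, only the intuitionistic type theory has been given a strict interpretation, through \cite{shulman}, while the linear structure is treated $\infty$-categorically. It would be valuable to turn the towers of Theorem~\ref{thm:analysis} into a syntactic translation.

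\begin{thebibliography}{99}
\bibitem{abfjgc} M. Anel, G. Biedermann, E. Finster and A. Joyal: \textit{Goodwillie's calculus of functors and higher topos theory.} J. Topol. 11, 2018.
\bibitem{abfjbm} M. Anel, G. Biedermann, E. Finster and A. Joyal: \textit{A generalized Blakers--Massey theorem.} J. Topol. 13, 2020.
\bibitem{abfj3} M. Anel, G. Biedermann, E. Finster and A. Joyal: \textit{Left-exact localizations of $\infty$-topoi III: The acyclic product.} arXiv:2308.15573.
\bibitem{aroneching} G. Arone and M. Ching: \textit{A classification of Taylor towers of functors of spaces and spectra.} Adv. Math. 272, 2015.
\bibitem{bgmn} C. Barwick, S. Glasman, A. Mathew and T. Nikolaus: \textit{$K$-theory and polynomial functors.} arXiv:2102.00936.
\bibitem{benton} P.N. Benton: \textit{A mixed linear and non-linear logic: Proofs, terms and models.} In: CSL 1994.
\bibitem{blans} M. Blans and G. Heuts: \textit{A characterization of the spectral Lie operad.} arXiv:2606.17313.
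\bibitem{em} S. Eilenberg and J.C. Moore: \textit{Homology and fibrations I.} Comment. Math. Helv. 40, 1966.
\bibitem{fg} J. Francis and D. Gaitsgory: \textit{Chiral Koszul duality.} Selecta Math. 18, 2012.
\bibitem{ghn} D. Gepner, R. Haugseng and T. Nikolaus: \textit{Lax colimits and free fibrations in $\infty$-categories.} Doc. Math. 22, 2017.
\bibitem{girard} J.-Y. Girard: \textit{Linear logic.} Theoret. Comput. Sci. 50, 1987.
\bibitem{goodwillie} T. Goodwillie: \textit{Calculus III: Taylor series.} Geom. Topol. 7, 2003.
\bibitem{haim} M. Haim and O. Malherbe: \textit{Linear hyperdoctrines and comodules.} arXiv:1612.06602.
\bibitem{harington} E. Harington and S. Mimram: \textit{$\infty$-categorical models of linear logic.} In: FSCD 2025.
\bibitem{heuts} G. Heuts: \textit{Goodwillie approximations to higher categories.} Mem. Amer. Math. Soc. 272, 2021.
\bibitem{hoyois} M. Hoyois: \textit{Topoi of parametrized objects.} Theory Appl. Categ. 34, 2019.
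\bibitem{lundfall} M. Lundfall: \textit{A diagram model of linear dependent type theory.} arXiv:1806.09593.
\bibitem{htt} J. Lurie: \textit{Higher Topos Theory.} Princeton University Press, 2009.
\bibitem{ha} J. Lurie: \textit{Higher Algebra.} 2017.
\bibitem{ell} J. Lurie: \textit{Elliptic Cohomology I: Spectral Abelian Varieties.} Preprint.
\bibitem{rfl} M. Riley, E. Finster and D.R. Licata: \textit{Synthetic spectra via a monadic and comonadic modality.} arXiv:2102.04099.
\bibitem{sati} H. Sati and U. Schreiber: \textit{A global model structure for $\mathbb{K}$-linear $\infty$-local systems.} arXiv:2604.05671.
\bibitem{shulman} M. Shulman: \textit{All $(\infty,1)$-toposes have strict univalent universes.} arXiv:1904.07004.
\bibitem{speight} S. Speight and N. van der Weide: \textit{Impredicativity in linear dependent type theory.} arXiv:2602.08846.
\bibitem{vakar} M. V\'ak\'ar: \textit{A categorical semantics for linear logical frameworks.} In: FoSSaCS 2015. arXiv:1501.05016.
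\end{thebibliography}

\end{document}
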